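\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\bI}{\mathbf{I}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sh}{Sh}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\numberwithin{equation}{thm}

\title[Fundamental groups and families of orbifold pairs]{The fundamental
  group of manifolds mapping to the moduli of log canonically polarized
  orbifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

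\begin{document}

\begin{abstract}
  The conjectures of Viehweg and Kebekus--Kov\'acs bound the variation of a
  smooth family in terms of the birational geometry of its base. We prove a
  topological counterpart for log smooth families of orbifold pairs with ample
  log canonical class, in all dimensions: over a projective base, the
  Shafarevich map factors the moduli map. In particular, the family is
  isotrivial if the base has finite fundamental group. No Torelli property is
  assumed. The proof combines a formula of stringy type with the Seidel
  isomorphism for each stratum of a resolution, and with the Hodge--Riemann
  relations. It also applies to minimal models with quotient singularities.
  For complete families of snc pairs whose strata have no odd cohomology, the
  same formula shows that the period map factors the moduli map.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

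\subsection{Introduction}

A curve that carries a non-isotrivial smooth family of curves of genus at
least two is hyperbolic. One can express this by saying that it is of log
general type, or by saying that its fundamental group is non-abelian.

The first formulation is now understood in higher dimensions. Over bases of
dimension at most three, Kebekus and Kov\'acs \cite{KK10} showed that the
moduli map of a family of canonically polarized manifolds is constant on the
fibers produced by the minimal model program. Viehweg's conjecture was then
proved by Campana and P\u{a}un \cite{CP19}, and its refinement by Taji
\cite{Taji16}. There are extensions to fibers with good minimal models
\cite{PS17}, to log smooth pairs \cite{WW18, WW20}, to equisingular families
\cite{Park22}, and to bases that are stacks \cite{CZ26}.

Much less is known about the second formulation. L\"u, Sun and Zuo conjecture
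that the base of a family with quasi-finite moduli map has a fundamental group
of exponential growth, see \cite{LSZ21} and \cite[Conj.~8.1.3]{Zuo22}. Their
evidence comes from families that satisfy the infinitesimal Torelli theorem,
and from elliptic surfaces. In general, the construction of Viehweg and Zuo
\cite{VZ02} gives a local system only after an auxiliary divisor has been
removed from the base. It therefore says nothing about the fundamental group.

Here we show that the fundamental group controls the variation of every
complete family of log canonically polarized orbifold pairs. The underlying
variety of such a pair may well be rational, and the positivity of the log
canonical class may come entirely from the boundary or from the singularities.
Our main point is an identity that distributes this positivity over the strata
of a resolution. Each stratum can then be treated by a symplectic argument
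that is insensitive to its Kodaira dimension.

All varieties and stacks are defined over the complex numbers.

\subsection{Main results}

Log smooth families of orbifold pairs $f:(\cX,\Delta)\to Y$ are introduced in
Definition~\ref{def:logsmooth}. Smooth projective morphisms with a relative
snc boundary are examples. So are locally trivial families of varieties with
quotient singularities. The moduli map and the variation always refer to the
stable pairs formed by the coarse spaces of the fibers.

\begin{thm}[Bases with finite fundamental group]\label{thm:A}
  Let $f:(\cX,\Delta)\to Y$ be a log smooth family of orbifold pairs over a
  projective manifold. Assume that $\Delta$ has coefficients in $[0,1]$ and
  that $K_{\cX/Y}+\Delta$ is relatively ample. If $\pi_1(Y)$ is finite, then
  the moduli map is constant.
\end{thm}

This is a special case of the next statement. A \emph{$\pi_1$-finite curve} in
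$Y$ is a non-constant morphism $C\to Y$ from a smooth connected projective
curve such that $\pi_1(C)\to\pi_1(Y)$ has finite image.

\begin{thm}[The moduli map and the Shafarevich map]\label{thm:B}
  Let $f:(\cX,\Delta)\to Y$ be a log smooth family of orbifold pairs over a
  quasi-projective manifold. Assume that $\Delta$ has coefficients in $[0,1]$
  and that $K_{\cX/Y}+\Delta$ is relatively ample. Then the moduli map is
  constant on every $\pi_1$-finite curve. If $Y$ is projective, the following
  holds in addition.
  \begin{enumerate}
  \item The Shafarevich map $Y\dashrightarrow\Sh(Y)$ factors the moduli map
    birationally. In particular, $\Var(f)\le\dim\Sh(Y)$.
  \item If the moduli map is finite, then $Y$ has large fundamental group.
  \end{enumerate}
\end{thm}

For klt boundaries, nefness suffices. We write $\nu$ for the numerical
dimension of a nef divisor. Abundance is not used.

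\begin{thm}[Families of log minimal pairs]\label{thm:C}
  Let $f:(\cX,\Delta)\to Y$ be a log smooth family of orbifold pairs over a
  quasi-projective manifold. Assume that $\Delta$ has coefficients in $[0,1)$
  and that $D:=K_{\cX/Y}+\Delta$ is relatively nef. Let $C\to Y$ be a
  $\pi_1$-finite curve and $F$ a fiber of $\cX_C\to C$. Then
  $$
  \nu(D|_{\cX_C})=\nu(D|_F).
  $$
  If $D|_F$ is big, all fibers over $C$ have isomorphic log canonical models.
\end{thm}

\begin{cor}[Minimal models with quotient singularities]\label{cor:D}
  Let $W\to Y$ be a projective morphism to a quasi-projective manifold which
  is a product \'etale locally on $W$. Assume that its fibers are varieties
  with terminal quotient singularities and semi-ample canonical divisor. Then
  $W_C\to C$ is birationally isotrivial for every $\pi_1$-finite curve $C$.
\end{cor}

Under a condition on the Betti numbers, we obtain exponential growth. We also
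get a positive answer to Viehweg's question \cite[6.3]{Vie01} on the weak
positivity of the cotangent bundle of the base.

\begin{thm}[Pairs without odd cohomology]\label{thm:E}
  Let $f:(X,\Delta)\to Y$ be as in Theorem~\ref{thm:B}, where $X$ and $Y$ are
  projective manifolds. Assume that no closed stratum of a fiber, including
  the fiber itself, has rational cohomology of odd degree. Let $\mathbb V$ be
  the sum of the variations of Hodge structure given by these strata. Then the
  moduli map is constant on every complete curve along which the Hodge
  filtration of $\mathbb V$ is flat. Moreover:
  \begin{enumerate}
  \item If $\Var(f)>0$, then $\pi_1(Y)$ contains a non-abelian free group.
  \item If $\Var(f)=\dim Y$, then $\Omega^1_Y$ is weakly positive.
  \end{enumerate}
\end{thm}

\begin{rem}
  These results do not settle the conjecture of L\"u--Sun--Zuo or Viehweg's
  question in general. Our argument only sees complete curves, so it gives no
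  information about affine bases. Outside the setting of Theorem~\ref{thm:E},
  it shows that fundamental groups are infinite but does not bound their
  growth. We also do not treat arbitrary klt singularities.
\end{rem}

\subsection{Outline of proof, outline of paper}

A $\pi_1$-finite curve lifts, after a finite cover, to the universal cover of
$Y$, where it is homologous to a sphere. In Section~\ref{sec:trace} we use
this to attach a number $\tau_\cZ(L)$, the \emph{even trace}, to a smooth
family $\cZ\to Y$ and a divisor $L$ on $\cZ$. It can be computed either over
the curve or over the sphere. Over the curve, Hodge theory shows that
$\tau_\cZ(L)\ge0$ when $L$ is nef. Over the sphere, quantum cohomology shows
that $\tau_Z(K_{Z/Y})=0$ for every family of manifolds. This is done in
Section~\ref{sec:seidel}.

Section~\ref{sec:strata} connects the two facts. If
$(X',\Delta')$ is a suitable log resolution of the coarse space, we show that
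$$
\sum_I w_I\,\tau_{\bI\cX_I}(K_{\cX/Y}+\Delta)
=\sum_J w'_J\,\tau_{X'_J}(K_{X'_J/Y}).
$$
The sums run over the strata, and $\bI$ denotes the inertia stack. The weights
on the right can have either sign, but every trace there vanishes. On the
left, all weights and all traces are non-negative. The theorems are deduced
from this in Sections~\ref{sec:nef}--\ref{sec:even}.

Several ideas are taken from earlier work. The symplectic input is the Seidel
isomorphism \cite{Sei97, LMP99, McD00}. McDuff combined it with associativity
to study the cohomology ring and the characteristic numbers of Hamiltonian
fibrations \cite{McD00, McD10}. The lifts of primitive classes in
Section~\ref{sec:trace} are a simple case of Deligne's splitting \cite{Del94}.
The weights $w_I$ are those of Batyrev's stringy Euler number \cite{Bat99},
and Zhang \cite{Zha19, Zha20} used them to define BCOV invariants of pairs.
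Proposition~\ref{prop:invariance} is modeled on the McKay correspondence for
Euler numbers \cite{Bat99, Yas04}.

\part{TECHNIQUES}

\section{Notation and conventions}

Throughout, $Y$ is a connected quasi-projective manifold. Cohomology has
rational coefficients, extended to $\mathbb C$ when Hodge types are discussed.
The cohomology of a Deligne--Mumford stack is that of its coarse space.
Ampleness and nefness also refer to the coarse space.

\subsection{Families of orbifold pairs}

\begin{defn}[Smooth family]
  A \emph{smooth family} is a smooth proper morphism $\cZ\to Y$ from a
  Deligne--Mumford stack whose coarse space is projective over $Y$. The fibers
  may be empty or disconnected, and may have non-trivial generic stabilizers.
\end{defn}

Locally, a smooth family has the form $[\mathbb A^m/G]\times Y$, for a finite
group $G$ acting linearly. By Ehresmann's argument, the cohomology groups of
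the fibers form local systems. The inertia stack $\bI\cZ$ is finite over
$\cZ$. It is locally given by the fixed loci of the elements of $G$, so it is
again a smooth family.

A projective variety with quotient singularities is a rational homology
manifold. Its cohomology is therefore pure and satisfies the hard Lefschetz
theorem and the Hodge--Riemann relations, cf.~\cite{Sai88}.

\begin{defn}[Log smooth family]\label{def:logsmooth}
  A \emph{log smooth family of orbifold pairs} consists of a smooth family
  $f:\cX\to Y$ with connected fibers and trivial generic stabilizer, and a
  $\Q$-divisor $\Delta=\sum c_iE_i$, subject to the following condition. For
  every set $I$ of indices, the \emph{stratum} $\cX_I:=\bigcap_{i\in I}E_i$ is
  smooth over $Y$, and is empty or of pure codimension $|I|$. We set
  $\cX_\emptyset=\cX$.
\end{defn}

The $E_i$ need not be connected, and negative coefficients will occur in the
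proofs. The coarse space $X$ carries a unique $\Q$-divisor $\Delta_X$ such
that $K_X+\Delta_X$ pulls back to $K_\cX+\Delta$. A divisor with coefficient
$c$ and generic stabilizer of order $r$ has coefficient $1-(1-c)/r$ in
$\Delta_X$. The family $(X,\Delta_X)\to Y$ is locally a product. By
\cite[5.20]{KM98}, its fibers are log canonical if all $c_i\in[0,1]$, and klt
if all $c_i\in[0,1)$.

\begin{notation}[Weights]
  If all $c_i<1$, we set $w_i:=c_i/(1-c_i)$ and $w_I:=\prod_{i\in I}w_i$. In
  particular, $w_\emptyset=1$ and $1+w_i=1/(1-c_i)$.
\end{notation}

\subsection{Positivity and destackification}

We will use the following two results.

\begin{thm}[{\cite{Fuj18, KP17}, see \cite[Sect.~2.5]{PX17}}]\label{thm:pos}
  Let $(V,\Gamma)\to C$ be a family of stable pairs with klt fibers over a
  smooth projective curve. Then $K_{V/C}+\Gamma$ is nef. If the moduli map is
  not constant, it is also big. \qed
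\end{thm}

A \emph{stacky blow-up} of a log smooth family is one of two operations. The
first takes the root stack of some order $r$ along one of the $E_i$, and
replaces $E_i$ by its reduced preimage. The second blows up a center that is
smooth over $Y$ and has normal crossings with the $E_i$. It replaces the $E_i$
by their strict transforms and adds the exceptional divisor.

\begin{thm}[{\cite{Ber17}, \cite[Thm.~B]{BR19}}]\label{thm:destack}
  For every log smooth family of orbifold pairs there is a sequence of stacky
  blow-ups $\cX'\to\dots\to\cX$ with the following properties. The coarse
  space $X'$ of $\cX'$ is smooth and projective over $Y$, the images of the
  boundary components form a relative snc divisor on $X'$, and $\cX'\to X'$ is
  an iterated root stack along these images. \qed
\end{thm}

\section{The even trace}\label{sec:trace}

\subsection{Definition}\label{ssec:setup}

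In Sections~\ref{sec:trace}--\ref{sec:nef} we fix a $\pi_1$-finite curve
$C\to Y$. Our conclusions are unaffected by a finite \'etale cover of $C$, so
we may assume that the curve lifts to the universal cover $B$ of $Y$. By the
Hurewicz theorem, there is a smooth map $S^2\to B$ homologous to $C\to B$.

Let $\Q[\eps]$ be the ring of dual numbers, with $\deg\eps=2$. We identify it
with $H^*(S^2)$ and with $H^{\ev}(C)$, taking $\eps$ to be the class of a
point. Since $H^1(B)=0$, restriction to $C$ and restriction to $S^2$ define
the same ring homomorphism $H^*(B)\to\Q[\eps]$.

Let $\cZ\to Y$ be a smooth family with fiber $F$. The local systems of
$\cZ_B\to B$ are constant, and the Leray spectral sequence degenerates by hard
Lefschetz \cite{Del68}. By the Leray--Hirsch theorem,
$$
R(\cZ):=H^*(\cZ_B)\otimes_{H^*(B)}\Q[\eps]
$$
is a graded algebra that is free over $\Q[\eps]$, and we have
$$
R(\cZ)/\eps=H^*(F),\qquad R(\cZ)=H^*(\cZ_{S^2}),\qquad
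R(\cZ)\otimes_{\Q[\eps]}H^*(C)=H^*(\cZ_C).
$$

\begin{defn}[Even trace]
  For $L\in H^2(\cZ)$, the number $\tau_\cZ(L)$ is defined by
  $$
  \tr_{\Q[\eps]}\bigl(L\cup{}:R^{\ev}(\cZ)\to R^{\ev}(\cZ)\bigr)
  =\tau_\cZ(L)\,\eps.
  $$
\end{defn}

The trace is a multiple of $\eps$ because the operator has degree two. The
number $\tau_\cZ(L)$ is linear in $L$. It is the sum of the corresponding
numbers for the connected components of $\cZ_B$. These components have
connected fibers, and we will treat them one at a time.

\begin{lem}[Restriction to a divisor]\label{lem:gysin}
  Let $Z\to Y$ be a smooth family of manifolds and $\iota:E\to Z$ a divisor
  that is smooth over $Y$. Then $\tau_Z(E)=\tau_E(E|_E)$.
\end{lem}
\begin{proof}
  The maps $\iota^*$ and $\iota_*$ are $H^*(B)$-linear and preserve parity.
  They thus induce maps between $R^{\ev}(Z)$ and $R^{\ev}(E)$. The composite
  $\iota_*\iota^*$ is multiplication by $E$, the composite $\iota^*\iota_*$ is
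  multiplication by $E|_E$, and the two have the same trace.
\end{proof}

\subsection{Positivity}

\begin{prop}\label{prop:HR}
  Let $\cZ\to Y$ be a smooth family and $A$ a $\Q$-Cartier divisor on its
  coarse space.
  \begin{enumerate}
  \item If $A$ is ample on $\cZ_C$ and $F$ is connected of dimension $m$, then
    $$
    \tau_\cZ(A)\ \ge\ \frac{(A|_{\cZ_C})^{m+1}}{(A|_F)^m}.
    $$
  \item If $A$ is nef on $\cZ_C$, then $\tau_\cZ(A)\ge0$.
  \end{enumerate}
\end{prop}
\begin{proof}
  The proof of (1) applies to each component of $\cZ_B$. Adding a small ample
  class and passing to the limit then gives (2). To prove (1), we view
  $R:=R(\cZ)$ as a subring of $J:=H^*(\cZ_C)$ and take $F$ over a point of
  $C$. The Leray filtration $J\supset J'\supset J''$ has
  $$
  J/J'=H^*(F),\qquad J'/J''=H^1(C)\otimes H^{*-1}(F),\qquad
  J''=\eps J\cong H^{*-2}(F).
  $$

  \emph{Step 1: lifting primitive classes.} Let $\alpha\in H^k(F)$ be
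  primitive, where $k\le m$, and let $\alpha'\in R^k$ be any lift. Then
  $A^{m+2-k}\alpha'\in\eps R$. By hard Lefschetz, this class equals
  $\eps A^{m+2-k}\delta$ for some $\delta\in H^{k-2}(F)$. The lift
  $\wt\alpha:=\alpha'-\eps\delta\in R^k$ therefore satisfies
  \begin{equation}\label{eq:lift}
    A^{m+1-k}\wt\alpha\in\eps J\quad\text{and}\quad A^{m+2-k}\wt\alpha=0.
  \end{equation}
  It is the only lift in $J^k$ with these properties. Indeed, the difference
  of two such lifts lies in $J'$. The first condition and hard Lefschetz on
  $H^{k-1}(F)$ show that it lies in $J''$. The second condition and hard
  Lefschetz on $H^{k-2}(F)$ show that it is zero.

  The conditions \eqref{eq:lift} pass to Hodge components. By uniqueness, if
  $\alpha$ has type $(p,q)$, then so does $\wt\alpha$. The second condition
  says that $\wt\alpha$ is primitive on the $(m+1)$-dimensional space $\cZ_C$.

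  \emph{Step 2: computing the trace.} Choose a basis $\alpha_a$ of the
  primitive cohomology of $F$ in even degrees. We take $\alpha_a$ of degree
  $k_a$ and of pure type $(p_a,q_a)$, and we take the basis to be orthogonal
  for the Hodge--Riemann form in each degree. The classes $A^j\wt\alpha_a$
  with $0\le j\le m-k_a$ form a basis of $R^{\ev}\otimes\mathbb C$ over
  $\mathbb C[\eps]$. Multiplication by $A$ sends each of them to the next,
  except when $j=m-k_a$. In that case \eqref{eq:lift} gives
  $$
  A^{m+1-k_a}\wt\alpha_a
  =\eps\sum_{b\,:\,k_b=k_a}P_{ab}\,A^{m-k_a}\wt\alpha_b
  $$
  for certain numbers $P_{ab}$. Hence $\tau_\cZ(A)=\sum_aP_{aa}$. Multiplying
  by the conjugate of $\wt\alpha_a$ and integrating, we find
  $$
  P_{aa}=\frac{\int_{\cZ_C}A^{m+1-k_a}\,\wt\alpha_a\,\overline{\wt\alpha_a}}
  {\int_FA^{m-k_a}\,\alpha_a\,\overline{\alpha_a}}.
  $$
  By the Hodge--Riemann relations on $\cZ_C$ and on $F$, numerator and
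  denominator both have sign $(-1)^{q_a}$. Every $P_{aa}$ is thus positive.
  The class $\alpha_a=1$ contributes the right hand side of (1).
\end{proof}

\section{The even trace of the relative canonical class}\label{sec:seidel}

The next statement holds for arbitrary fibers. This matters because the strata
to which we apply it are often uniruled.

\begin{prop}\label{prop:seidel}
  If $Z\to Y$ is a smooth family of manifolds, then $\tau_Z(K_{Z/Y})=0$.
\end{prop}

\subsection{Hamiltonian fibrations over the sphere}

We may work with one component of $Z_B$, and assume that its fiber $F$ has
positive dimension. Set $P:=Z_{S^2}$, let $i:F\to P$ be the inclusion of a
fiber, and let $K\in H^2(P)$ be the class of $K_{Z/Y}$. Pull back a K\"ahler
form from $Z$ and add a large multiple of an area form of $S^2$. The result is
a symplectic form $\Omega$ on $P$, so $P\to S^2$ is a Hamiltonian fibration
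\cite[Sect.~1.1]{McD00}. We have $c_1(P)=2\eps-K$.

For $0\ne\beta\in H_2(P,\mathbb Z)$, let $G_\beta$ be the endomorphism of
$H^{\ev}(P)$ for which $\int_PG_\beta(a)\,b$ is the two-point genus zero
Gromov--Witten invariant $\langle a,b\rangle_\beta$. Let $\Lambda$ be the
field of series $\sum a_jT^{\lambda_j}$ with $a_j\in\Q$ and real exponents
$\lambda_j\to\infty$. We need three facts. The first two are standard
\cite{FO99, McD00}.

\begin{enumerate}
\item[(Q1)] The operator $G_\beta$ has degree $2-2c_1(P)\cdot\beta$. It
  vanishes unless $\Omega\cdot\beta>0$ and $\eps\cdot\beta\ge0$. For the
  latter, one uses a tame almost complex structure for which $P\to S^2$ is
  holomorphic. Below any bound on $\Omega\cdot\beta$, only finitely many
  $G_\beta$ are non-zero.
\item[(Q2)] By the divisor axiom, quantum multiplication by $L\in H^2(P)$ is
  $$
  M_L=L+\sum_\beta(L\cdot\beta)\,T^{\Omega\cdot\beta}Q^{\eps\cdot\beta}G_\beta,
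  $$
  where $Q$ is a formal variable. These operators commute with one another.
\item[(Q3)] Set $G:=\sum_{\eps\cdot\beta=1}T^{\Omega\cdot\beta}G_\beta$. Then
  $\Psi:=i^*\circ G\circ i_*$ is an automorphism of $H^{\ev}(F)\otimes\Lambda$.
  This is the Seidel isomorphism. It is proved for every closed symplectic
  fiber in \cite[Sect.~2.1]{McD00}.
\end{enumerate}

\subsection{Proof of Proposition~\ref{prop:seidel}}

Expanding in $Q$, we write
$$
M_\eps=\eps+QG+O(Q^2),\qquad M_K=M+QG'+O(Q^2),
$$
where $G'=\sum_{\eps\cdot\beta=1}(K\cdot\beta)T^{\Omega\cdot\beta}G_\beta$. By
(Q2),
\begin{equation}\label{eq:comm}
  [M,\eps]=0\quad\text{and}\quad[M,G]=[\eps,G'].
\end{equation}
Choose a graded splitting $H^{\ev}(P)=V\oplus\eps V$, and identify both
summands with $H^{\ev}(F)$, by means of $i^*$ and $i_*$. In view of the first
equation, the operators have the block form
$$
\eps=\begin{pmatrix}0&0\\1&0\end{pmatrix},\quad
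M=\begin{pmatrix}M_0&0\\M_1&M_0\end{pmatrix},\quad
G=\begin{pmatrix}*&\Psi\\ *&N\end{pmatrix},\quad
G'=\begin{pmatrix}*&\Psi'\\ *&*\end{pmatrix}.
$$
The right hand column of the second equation in \eqref{eq:comm} reads
$$
[M_0,\Psi]=0,\qquad M_1\Psi+[M_0,N]=\Psi'.
$$
If $\eps\cdot\beta=1$, then $i^*G_\beta i_*$ has degree $2K\cdot\beta$ by
(Q1). Let $\mu$ be the operator that acts on $H^{2j}(F)$ as multiplication by
$j$. Then $\Psi'=[\mu,\Psi]$, and (Q3) allows us to solve for $M_1$:
$$
M_1=\mu-\Psi\mu\Psi^{-1}-[M_0,N\Psi^{-1}].
$$
It follows that $\tr M_1=0$ in $\Lambda$. Up to positive powers of $T$, the
operator $M$ is the cup product with $K$. The coefficient of $T^0$ in
$\tr M_1$ is therefore $\tau_Z(K_{Z/Y})$. \qed

\section{Boundary divisors and stacky points}\label{sec:strata}

\subsection{Summing over strata}

\begin{prop}\label{prop:sum}
  Let $(X,\Delta)\to Y$ be a log smooth family, where $X$ is a manifold and
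  all $c_i<1$. Then
  $$
  \sum_Iw_I\,\tau_{X_I}(K_{X/Y}+\Delta)=\sum_Iw_I\,\tau_{X_I}(K_{X_I/Y}).
  $$
\end{prop}
\begin{proof}
  Set $D:=K_{X/Y}+\Delta$, and $u_{I,i}:=\tau_{X_I}(E_i)$ for $i\in I$. For
  $j\notin I$, Lemma~\ref{lem:gysin} gives
  $\tau_{X_I}(E_j)=u_{I\cup\{j\},j}$. By adjunction, $K_{X_I/Y}$ is the
  restriction of
  $$
  D+\sum_{i\in I}(1-c_i)E_i-\sum_{j\notin I}c_jE_j.
  $$
  Consequently,
  $$
  \tau_{X_I}(K_{X_I/Y})-\tau_{X_I}(D)
  =\sum_{i\in I}(1-c_i)\,u_{I,i}-\sum_{j\notin I}c_j\,u_{I\cup\{j\},j}.
  $$
  Multiply by $w_I$ and sum over $I$. The coefficient of $u_{I,i}$ becomes
  $w_I(1-c_i)-w_{I\setminus\{i\}}c_i$, which is zero.
\end{proof}

If $X$ is a manifold and $\Delta$ is effective, this is all we need. A
resolution of a quotient singularity usually has negative coefficients,
however, and these give negative weights. We remove them by rewriting the sum
on the inertia stack.

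\subsection{Passing to the inertia stack}

Let $(\cX,\Delta)\to Y$ be a log smooth family of orbifold pairs with all
$c_i<1$. Let $X$ be its coarse space and $D:=K_{X/Y}+\Delta_X$. For a smooth
family $\cZ$ with a $Y$-morphism to $X$, set
$$
\sigma(\cZ):=\tau_{\bI\cZ}(D).
$$
If $\cZ$ is a manifold, then $\sigma(\cZ)=\tau_\cZ(D)$.

\begin{lem}\label{lem:add}
  Let $\cZ'\to\cZ$ be an $X$-morphism of smooth families.
  \begin{enumerate}
  \item Let $\cW\subset\cZ$ be a closed substack with reduced preimage $\cW'$.
    Assume that both are smooth families and that
    $\cZ'\setminus\cW'\to\cZ\setminus\cW$ is an isomorphism. Then
    $\sigma(\cZ')-\sigma(\cW')=\sigma(\cZ)-\sigma(\cW)$.
  \item Assume that $\cZ'$ is the projectivization of a vector bundle of rank
    $r$ on $\cZ$, or the gerbe of $r$-th roots of a line bundle on $\cZ$. Then
    $\sigma(\cZ')=r\,\sigma(\cZ)$.
  \end{enumerate}
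\end{lem}
\begin{proof}
  In (1), the map between the coarse spaces of $\bI\cZ'$ and $\bI\cZ$ is
  proper, and is an isomorphism away from $\bI\cW'$ and $\bI\cW$. On fibers,
  this gives a long exact sequence of Mayer--Vietoris type. Its connecting
  maps vanish, being morphisms between pure Hodge structures of different
  weights. The complex
  $$
  0\to R^{\ev}(\bI\cZ)\to R^{\ev}(\bI\cZ')\oplus R^{\ev}(\bI\cW)
  \to R^{\ev}(\bI\cW')\to0
  $$
  of finite free $\Q[\eps]$-modules is thus exact modulo $\eps$, and hence
  exact. Its maps commute with $D$, so additivity of the trace gives (1).

  For (2), a vector bundle $\mathcal V$ on $\cZ$ splits over $\bI\cZ$ into
  eigenbundles $\mathcal V_\lambda$ for the tautological automorphism, and
  $\bI\mathbb P(\mathcal V)=\coprod_\lambda\mathbb P(\mathcal V_\lambda)$. The
  ranks of the $\mathcal V_\lambda$ add up to $r$. By the projective bundle
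  formula, $R^{\ev}(\bI\cZ')$ is free of rank $r$ over $R^{\ev}(\bI\cZ)$.

  In the case of a gerbe, the tautological automorphism acts on the line
  bundle by a locally constant scalar $\lambda$. Lifting the automorphism
  amounts to choosing an $r$-th root of $\lambda$. The coarse space of
  $\bI\cZ'$ therefore consists of $r$ copies of that of $\bI\cZ$.
\end{proof}

After each stacky blow-up, we choose the coefficients so that the relative log
canonical divisor is still the pull-back of $D$. Set
$$
\Theta(\cX,\Delta):=\sum_Iw_I\,\sigma(\cX_I).
$$

\begin{prop}\label{prop:invariance}
  Under a stacky blow-up, all coefficients remain smaller than one and
  $\Theta$ does not change.
\end{prop}
\begin{proof}
  We mark the new data with a prime.

  \emph{Root stacks.} Take an $r$-th root along $E_j$. Then
  $1-c'_j=r(1-c_j)>0$, so $r(1+w'_j)=1+w_j$. Let $I$ be a set of indices with
  $j\notin I$. The stratum $\cX'_{I\cup\{j\}}$ is the gerbe of $r$-th roots of
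  $\mathcal O(E_j)$ over $\cX_{I\cup\{j\}}$. Lemma~\ref{lem:add} gives
  $$
  \sigma(\cX'_{I\cup\{j\}})=r\,\sigma(\cX_{I\cup\{j\}}),\qquad
  \sigma(\cX'_I)=\sigma(\cX_I)+(r-1)\,\sigma(\cX_{I\cup\{j\}}).
  $$
  Since $(r-1)+rw'_j=w_j$, the joint contribution of $I$ and $I\cup\{j\}$ is
  unchanged.

  \emph{Blow-ups.} We may assume that the center $\cW$ is connected, of
  codimension $d\ge1$. Let $S$ be the set of those $j$ for which
  $\cW\subset E_j$. Then $|S|\le d$, and the coefficient $c_0$ of the
  exceptional divisor $E_0$ satisfies
  $$
  1-c_0=d-\sum_{j\in S}c_j>0.
  $$
  Write a set of old indices as $I=I_1\sqcup I_2$, with $I_1\subset S$ and
  $I_2\cap S=\emptyset$. The stratum $\cX'_I$ is the blow-up of $\cX_I$ along
  $\cW\cap\cX_{I_2}$, which has codimension $d-|I_1|$ in $\cX_I$. Its
  exceptional divisor is $\cX'_{I\cup\{0\}}$. If the codimension is zero, this
  means that the center is deleted. By Lemma~\ref{lem:add},
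  $$
  \Theta'-\Theta=\sum_{I_2}w_{I_2}\,\sigma(\cW\cap\cX_{I_2})\cdot
  \sum_{I_1\subset S}w_{I_1}\bigl((d-|I_1|)(1+w_0)-1\bigr).
  $$
  Set $\Pi:=\prod_{j\in S}(1+w_j)$. Then $\sum w_{I_1}=\Pi$. Since
  $w_j/(1+w_j)=c_j$, we also have $\sum|I_1|\,w_{I_1}=\Pi\sum_{j\in S}c_j$.
  The inner sum thus equals $\Pi\bigl((1-c_0)(1+w_0)-1\bigr)=0$.
\end{proof}

\begin{cor}\label{cor:theta}
  We have $\Theta(\cX,\Delta)=0$.
\end{cor}
\begin{proof}
  Let $\cX'$ and $X'$ be as in Theorem~\ref{thm:destack}, and let $\Delta'$ be
  the induced boundary on $X'$. Its coefficients are smaller than one, and
  $K_{X'/Y}+\Delta'$ is the pull-back of $D$. The stack $\cX'$ is obtained by
  stacky blow-ups from $\cX$, and also from $X'$.
  Proposition~\ref{prop:invariance} therefore gives
  $\Theta(\cX,\Delta)=\Theta(X',\Delta')$. As $X'$ is a manifold,
  Propositions~\ref{prop:sum} and~\ref{prop:seidel} yield
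  $$
  \Theta(X',\Delta')=\sum_Jw'_J\,\tau_{X'_J}(K_{X'_J/Y})=0.\qedhere
  $$
\end{proof}

\part{THE PROOFS OF THE MAIN THEOREMS}

\section{The case of nef log canonical class}\label{sec:nef}

\subsection{Setup}

We keep the assumptions of Theorem~\ref{thm:C} and the conventions of
Section~\ref{ssec:setup}. Let $n$ be the dimension of the fibers, and let $H$
be an ample divisor on the coarse space $X$. Since $C\to Y$ is finite, $H$ is
ample on $X_C$.

\begin{lem}\label{lem:nef}
  The divisor $D$ is nef on $X_C$.
\end{lem}
\begin{proof}
  Choose an effective $\Q$-divisor $H'\sim_\Q H$ on $X_C$ that contains no
  fiber. Being klt is an open condition and $C$ is compact. Hence, for all
  small rational $t>0$, every fiber of $(X_C,\Delta_{X_C}+tH')\to C$ is klt.
  The relative log canonical divisor $D+tH'$ is relatively ample, so it is nef
  by Theorem~\ref{thm:pos}. Now let $t$ tend to zero.
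\end{proof}

\subsection{Proof of Theorem~\ref{thm:C}}

Since $0\le c_i<1$, all weights $w_I$ are non-negative. By
Lemma~\ref{lem:nef} and Proposition~\ref{prop:HR}(2), every component of every
$\bI\cX_I$ contributes a non-negative number to $\Theta(\cX,\Delta)$. One of
these components is $\cX$ itself, and it has weight one.
Corollary~\ref{cor:theta} thus implies that
$$
\tau_\cX(D)=0.
$$
Apply Proposition~\ref{prop:HR}(1) to $D+tH$, for rational $t>0$. With
$\nu:=\nu(D|_F)$, we obtain
$$
\bigl((D+tH)|_{X_C}\bigr)^{n+1}\ \le\
t\,\tau_\cX(H)\cdot\bigl((D+tH)|_F\bigr)^n\ =\ O(t^{n-\nu+1})
$$
as $t\to0$. The left hand side is a polynomial in $t$ with non-negative
coefficients. Its coefficient of $t^{n-\nu}$ must vanish, so
$D^{\nu+1}\cdot H^{n-\nu}=0$ on $X_C$. This shows that
$\nu(D|_{X_C})\le\nu$. The opposite inequality follows by restricting to $F$.

Now assume that $D|_F$ is big, so that $D^{n+1}=0$ on $X_C$. By the base point
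free theorem, $D$ is semi-ample over $C$. Let $(V,\Gamma)\to C$ be the
relative log canonical model. By Kawamata--Viehweg vanishing, the direct
images of sufficiently divisible multiples of $D$ commute with base change.
The fibers of $(V,\Gamma)$ are therefore the log canonical models of the
fibers of $(X_C,\Delta_{X_C})$. The divisor $K_{V/C}+\Gamma$ is not big, so
these fibers are isomorphic by Theorem~\ref{thm:pos}. \qed

\subsection{Proof of Corollary~\ref{cor:D}}

The variety $W$ has quotient singularities. It is thus the coarse space of a
canonical smooth stack $\cX$, and $\cX\to W$ is an isomorphism in codimension
one \cite[2.8]{Vis89}. Since $W\to Y$ is locally a product, $(\cX,0)\to Y$ is
a log smooth family. Let $\wt W\to W_C$ be a resolution and $F$ a general
fiber of $W_C\to C$. Then $F$ is a good minimal model, so Kawamata's theorem
\cite[Thm.~1.1]{Kaw85} gives the first inequality in
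$$
\kappa(F)+\Var(\wt W/C)\le\kappa(K_{\wt W/C})\le\nu(K_{W_C/C})
=\nu(K_F)=\kappa(F).
$$
The first equality is Theorem~\ref{thm:C}. Hence the variation is zero. \qed

\section{The case of ample log canonical class}\label{sec:ample}

\subsection{Setup}\label{ssec:perturb}

Let $f$ be as in Theorem~\ref{thm:B}. Replace each coefficient $c_i=1$ by
$1-\eta$, for a small rational $\eta>0$. The log canonical divisor remains
relatively ample. On the coarse space, the modified components are exactly
those with coefficient at least $1-\eta$, provided $\eta$ is small enough. An
isomorphism between two modified fibers is therefore an isomorphism between
the original ones. To show that the moduli map is constant on a curve, we may
thus assume that all $c_i<1$.

\subsection{Proof of Theorems~\ref{thm:A} and~\ref{thm:B}}

Each fiber is its own log canonical model. By Theorem~\ref{thm:C}, the moduli
map is constant on every $\pi_1$-finite curve.

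Let $Y$ be projective, and let $V\subset Y$ be an irreducible subvariety whose
normalization $V^\nu$ has the property that $\pi_1(V^\nu)\to\pi_1(Y)$ has
finite image. The normalization of any irreducible curve in $V^\nu$ is then a
$\pi_1$-finite curve. The moduli map is therefore constant on $V$.

Taking $V=Y$ gives Theorem~\ref{thm:A}. If the moduli map is finite, then $V$
must be a point, which is the definition of a large fundamental group.
Finally, the Shafarevich map of Campana and Koll\'ar \cite{Cam94, Kol93} is
almost holomorphic with connected fibers, and the fundamental group of its
general fiber has finite image in $\pi_1(Y)$. The moduli map is constant on
these fibers, so it descends to a rational map on $\Sh(Y)$. \qed

\section{The case of pairs without odd cohomology}\label{sec:even}

\subsection{Setup}

Let $f$ be as in Theorem~\ref{thm:E}. We now let $C\to Y$ be a non-constant
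morphism from a smooth projective curve along which the Hodge filtration of
$\mathbb V$ is flat. The monodromy along $C$ preserves a lattice and a
definite Hermitian form, so it is finite. Passing to an \'etale cover, we
assume that it is trivial. As in Section~\ref{ssec:perturb}, we also assume
that all $c_i<1$.

Let $g:Z\to C$ be a connected component of a stratum of $X_C$, of relative
dimension $m$. Its fibers have no odd cohomology, so $H^{\ev}(Z)$ is free over
$H^{\ev}(C)=\Q[\eps]$. We define $\tau_Z$ by taking traces on this module.
Lemma~\ref{lem:gysin} and Propositions~\ref{prop:HR} and~\ref{prop:sum} then
hold with the same proofs. The next lemma replaces
Proposition~\ref{prop:seidel}.

\begin{lem}\label{lem:bcov}
  We have $\tau_Z(K_{Z/C})=0$.
\end{lem}
\begin{proof}
  Let $e_a$ and $e^a$ be dual bases of $H^{\ev}(Z)$ for the perfect pairing
  $(x,y)\mapsto g_*(xy)\in\Q[\eps]$. The diagonal of $Z\times_CZ$ has class
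  $\sum e_a\otimes e^a$. Restricting to the diagonal gives
  $c_m(T_{Z/C})=\sum e_ae^a$. Hence
  $$
  \tau_Z(K_{Z/C})=\int_ZK_{Z/C}\cdot c_m(T_{Z/C})
  =12\sum_{p,q}(-1)^{p+q}\,p\,\deg R^qg_*\Omega^p_{Z/C}.
  $$
  The second equality is the Grothendieck--Riemann--Roch formula for the BCOV
  line bundle \cite{BCOV94}. It holds for every smooth projective family, see
  \cite[Sect.~8]{EF25}. All Hodge bundles are flat along $C$, so they have
  degree zero.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:E}}

Proposition~\ref{prop:sum} and Lemma~\ref{lem:bcov} give
$\sum_Iw_I\tau_{X_I}(D)=0$. The argument of Section~\ref{sec:nef} then shows
that the moduli map is constant on $C$.

For (1), suppose that $\pi_1(Y)$ has no non-abelian free subgroup. The same is
then true of the monodromy group of $\mathbb V$, which is thus virtually
solvable by the Tits alternative. The identity component of its Zariski
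closure is semisimple \cite[4.2.9]{Del71}, so the monodromy group is finite.
By the theorem of the fixed part, the Hodge filtration is flat on all of $Y$.
Hence $\Var(f)=0$.

For (2), the fibers of the period map of $\mathbb V$ are compact analytic
subsets of $Y$, and therefore algebraic. The moduli map is constant on every
curve that they contain. If the variation is maximal, the period map is thus
immersive at a general point. By Zuo's theorem \cite[Thm.~0.1]{Zuo00}, a
projective manifold with a generically immersive period map has weakly
positive cotangent bundle. \qed

\begin{thebibliography}{BCOV94}

\bibitem[Bat99]{Bat99} V.~Batyrev, \emph{Non-Archimedean integrals and stringy
    Euler numbers of log-terminal pairs}, J. Eur. Math. Soc. 1 (1999).

\bibitem[Ber17]{Ber17} D.~Bergh, \emph{Functorial destackification of tame
    stacks with abelian stabilisers}, Compos. Math. 153 (2017).

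\bibitem[BR19]{BR19} D.~Bergh and D.~Rydh, \emph{Functorial destackification
    and weak factorization of orbifolds}, arXiv:1905.00872.

\bibitem[BCOV94]{BCOV94} M.~Bershadsky, S.~Cecotti, H.~Ooguri and C.~Vafa,
  \emph{Kodaira--Spencer theory of gravity and exact results for quantum
    string amplitudes}, Comm. Math. Phys. 165 (1994).

\bibitem[Cam94]{Cam94} F.~Campana, \emph{Remarques sur le rev\^etement
    universel des vari\'et\'es k\"ahl\'eriennes compactes}, Bull. Soc. Math.
  France 122 (1994).

\bibitem[CP19]{CP19} F.~Campana and M.~P\u{a}un, \emph{Foliations with
    positive slopes and birational stability of orbifold cotangent bundles},
  Publ. Math. IH\'ES 129 (2019).

\bibitem[CZ26]{CZ26} S.~Casalaina-Martin and S.~Zhjeqi, \emph{Moduli spaces of
    snc klt KSBA stable pairs are naturally of log general type},
  arXiv:2607.15203.

\bibitem[Del68]{Del68} P.~Deligne, \emph{Th\'eor\`eme de Lefschetz et
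    crit\`eres de d\'eg\'en\'erescence de suites spectrales}, Publ. Math.
  IH\'ES 35 (1968).

\bibitem[Del71]{Del71} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math.
  IH\'ES 40 (1971).

\bibitem[Del94]{Del94} P.~Deligne, \emph{D\'ecompositions dans la cat\'egorie
    d\'eriv\'ee}, in: Motives, Proc. Sympos. Pure Math. 55 (1994).

\bibitem[EF25]{EF25} D.~Eriksson and G.~Freixas i Montplet, \emph{The
    Deligne--Riemann--Roch isomorphism}, arXiv:2509.05077.

\bibitem[Fuj18]{Fuj18} O.~Fujino, \emph{Semipositivity theorems for moduli
    problems}, Ann. of Math. 187 (2018).

\bibitem[FO99]{FO99} K.~Fukaya and K.~Ono, \emph{Arnold conjecture and
    Gromov--Witten invariant}, Topology 38 (1999).

\bibitem[Kaw85]{Kaw85} Y.~Kawamata, \emph{Minimal models and the Kodaira
    dimension of algebraic fiber spaces}, J. Reine Angew. Math. 363 (1985).

\bibitem[KK10]{KK10} S.~Kebekus and S.~Kov\'acs, \emph{The structure of
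    surfaces and threefolds mapping to the moduli stack of canonically
    polarized varieties}, Duke Math. J. 155 (2010).

\bibitem[Kol93]{Kol93} J.~Koll\'ar, \emph{Shafarevich maps and plurigenera of
    algebraic varieties}, Invent. Math. 113 (1993).

\bibitem[KM98]{KM98} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of
    algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem[KP17]{KP17} S.~Kov\'acs and Zs.~Patakfalvi, \emph{Projectivity of the
    moduli space of stable log-varieties and subadditivity of log-Kodaira
    dimension}, J. Amer. Math. Soc. 30 (2017).

\bibitem[LMP99]{LMP99} F.~Lalonde, D.~McDuff and L.~Polterovich,
  \emph{Topological rigidity of Hamiltonian loops and quantum homology},
  Invent. Math. 135 (1999).

\bibitem[LSZ21]{LSZ21} X.~L\"u, R.~Sun and K.~Zuo, \emph{Topological
    hyperbolicity of moduli spaces of elliptic surfaces}, arXiv:2103.12490.

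\bibitem[McD00]{McD00} D.~McDuff, \emph{Quantum homology of fibrations over
    $S^2$}, Internat. J. Math. 11 (2000).

\bibitem[McD10]{McD10} D.~McDuff, \emph{Monodromy in Hamiltonian Floer
    theory}, Comment. Math. Helv. 85 (2010).

\bibitem[Par22]{Park22} S.~G.~Park, \emph{Viehweg hyperbolicity for Whitney
    equisingular families with Gorenstein rational singularities},
  arXiv:2210.03160.

\bibitem[PX17]{PX17} Zs.~Patakfalvi and C.~Xu, \emph{Ampleness of the CM line
    bundle on the moduli space of canonically polarized varieties}, Algebr.
  Geom. 4 (2017).

\bibitem[PS17]{PS17} M.~Popa and C.~Schnell, \emph{Viehweg's hyperbolicity
    conjecture for families with maximal variation}, Invent. Math. 208 (2017).

\bibitem[Sai88]{Sai88} M.~Saito, \emph{Modules de Hodge polarisables}, Publ.
  RIMS 24 (1988).

\bibitem[Sei97]{Sei97} P.~Seidel, \emph{$\pi_1$ of symplectic automorphism
    groups and invertibles in quantum homology rings}, Geom. Funct. Anal. 7
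  (1997).

\bibitem[Taj16]{Taji16} B.~Taji, \emph{The isotriviality of smooth families of
    canonically polarized manifolds over a special quasi-projective base},
  Compos. Math. 152 (2016).

\bibitem[Vie01]{Vie01} E.~Viehweg, \emph{Positivity of direct image sheaves
    and applications to families of higher dimensional manifolds}, ICTP Lect.
  Notes 6 (2001).

\bibitem[VZ02]{VZ02} E.~Viehweg and K.~Zuo, \emph{Base spaces of
    non-isotrivial families of smooth minimal models}, in: Complex geometry
  (G\"ottingen, 2000), Springer, 2002.

\bibitem[Vis89]{Vis89} A.~Vistoli, \emph{Intersection theory on algebraic
    stacks and on their moduli spaces}, Invent. Math. 97 (1989).

\bibitem[WW18]{WW18} C.~Wei and L.~Wu, \emph{Hyperbolicity for log smooth
    families with maximal variation}, arXiv:1811.07466.

\bibitem[WW20]{WW20} C.~Wei and L.~Wu, \emph{Isotriviality of smooth families
    of varieties of general type}, arXiv:2001.08360.

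\bibitem[Yas04]{Yas04} T.~Yasuda, \emph{Twisted jets, motivic measures and
    orbifold cohomology}, Compos. Math. 140 (2004).

\bibitem[Zha19]{Zha19} Y.~Zhang, \emph{BCOV invariant for Calabi--Yau pairs},
  arXiv:1902.08062.

\bibitem[Zha20]{Zha20} Y.~Zhang, \emph{BCOV invariant and blow-up},
  arXiv:2003.03805.

\bibitem[Zuo00]{Zuo00} K.~Zuo, \emph{On the negativity of kernels of
    Kodaira--Spencer maps on Hodge bundles and applications}, Asian J. Math. 4
  (2000).

\bibitem[Zuo22]{Zuo22} K.~Zuo, \emph{Hodge theory and Higgs bundle on moduli
    spaces of smooth varieties with semi-ample canonical line bundles,
    negativity and hyperbolicity}, arXiv:2201.08015.

\end{thebibliography}

\end{document}
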